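# Does the lattice model of the Argon (001) face roughen?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (001) face of a Lennard-Jones fcc crystal is described by a Body Centered Solid On Solid (BCSOS) model with interactions between the vertices. This model has no exact solution, and its roughening transition has been inferred from finite size data. We prove that the transition exists. More generally, we show that any attractive, up-down symmetric interaction of finite range leaves the BCSOS surface logarithmically rough at high temperature. Many-body couplings and crossing bonds are allowed. In a separate calculation, based on the Bethe Ansatz and Kosterlitz-Thouless theory, we find the roughening line $WK^{\pi/2}=\frac12$ to first order in $\ln K$. For Argon this gives about 70.6 K.

## I. Introduction and motivation

Heat capacity measurements on Argon films show an anomaly near 68 K, well below the triple point, which has been attributed to roughening [1]. Bastiaansen and Knops [2] connected this observation to the interatomic potential. They reduced the (001) face to a BCSOS model with effective free energies for straight steps, corners and crossings. Finite size scaling then placed a roughening transition at $70.5\pm0.5$ K.

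Strips of finite width cannot establish that a surface is rough, since a large correlation length looks the same as an infinite one. The difficulty is real in this model, whose Disordered Flat phase appears almost Gaussian at accessible sizes [3].

Exact results are of three kinds. Without interactions between the vertices one has the F-model [4]. Its logarithmic roughness has been proved [5], and recently also its Gaussian scaling limit [6]. These proofs use integrability, or a planar representation that longer bonds destroy. Second, roughness is known for unrestricted heights with Gaussian and related potentials [7], including discrete Gaussian models of finite range [8]. The BCSOS restriction is outside this class. Third, Giuliani, Mastropietro and Toninelli [9] treat general local interactions, but only close to free fermions, where a step has weight $W=1/\sqrt2$. The high temperature limit, $W=1$, is not a free fermion point. To our knowledge, no existing result gives a rough phase for the couplings of Ref. [2], however high the temperature.

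Our aim is to prove this, and to do so for interactions of any finite range. Several ingredients are borrowed. Reflection of clusters of heights goes back to Ref. [10]. Swapping clusters between two surfaces is due to Sheffield [11]; it was applied to square ice in Ref. [12] and extended to attractive interactions in Ref. [13]. We also use the differential inequality method of Aizenman and Grimmett [14] and the crossing theorem of Köhler-Schindler and Tassion [15]. The new steps are the removal of nonplanar bonds under the hard height restriction, and the derivation of the logarithm from the response to a confining potential.

Section II defines the model and states the results. The rough and flat phases are treated in Secs. III and IV, and the roughening temperature of Argon in Sec. V. Two geometrical steps of the proof are carried out in the Appendix.

## II. Outline of the method

Take an $L\times L$ torus with $L$ even and $N=L^2$. The heights $h_x$ are single valued integers, even on one sublattice and odd on the other, and neighbors differ by $\pm1$. Configurations, counted up to a global shift, have weight $e^{-H}$ with
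$$H=\frac j4\sum_{\text{diagonal pairs }yz}(h_y-h_z)^2+\sum_xU_x(h),\qquad j\ge0,\quad 0\le U_x\le\varepsilon. \tag{1}$$
Here $U_x$ is a fixed function of the height differences in the square of side $2r+1$ around $x$. It is invariant under the symmetries of the square and under $h\to-h$. It is also *attractive*:
$$U_x(\max(h,g))+U_x(\min(h,g))\le U_x(h)+U_x(g). \tag{2}$$
Convex pair potentials, such as the first term of Eq. (1), satisfy this inequality. The width of the surface is given by $w^2=N^{-1}\sum_x(h_x-\bar h)^2$, where $\bar h$ is the spatial average.

The model of Ref. [2] has the form (1) with $j=0$ and $r=1$. The energy $U_x$ depends on which neighbors lie above $x$. It is $0$ for none or all, $F_1$ for two adjacent ones, $F_4$ for two opposite ones, and $F_c$ for one or three. As in Ref. [2], $F_c$ is the average of the two corner energies $F_2$ and $F_3$.

For this model Eq. (2) is an equality if $h_x\ne g_x$, because one configuration then lies above the other on all five sites. If $h_x=g_x$, it suffices to raise two neighbors separately and together. This gives the condition
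$$\max(F_1,F_4)\le2F_c\le F_1+\min(F_1,F_4). \tag{3}$$
The Argon values of Ref. [2], in units of $k_BT$, satisfy it:

| $T$ | $F_1$ | $F_2$ | $F_3$ | $F_4$ |
|---|---|---|---|---|
| 50 K | 1.4180 | 1.1322 | 0.9814 | 1.6028 |
| 70 K | 0.8133 | 0.6314 | 0.5048 | 0.7848 |

We prove two statements.

**Rough phase.** *For every $r\geq1$ there are constants $C_r,c_r>0$ such that*
$$j+C_r\varepsilon\le\tfrac12\ln2\quad\Longrightarrow\quad\langle w^2\rangle\ge c_r\ln L\quad\text{for all large }L. \tag{4}$$

**Flat phase.** *In the model of Ref. [2] with positive couplings, $\langle w^2\rangle$ is bounded in $L$ if*
$$\lambda=(e^{-F_1}+2e^{-F_c})\max(1,e^{F_c-F_4})<1. \tag{5}$$

Now multiply any positive couplings obeying Eq. (3) by a common factor $\beta$. The width is bounded for large $\beta$ and diverges for small $\beta$. Every such model therefore has a roughening transition at finite, nonzero $\beta$.

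The proof of Eq. (4) compares two independent surfaces, weakly confined around heights that differ by one. We show that, on every scale, the region where the second lies above the first is cut off from its surroundings with probability bounded away from zero. Where this happens, the surfaces can change order. Each scale then contributes a fixed amount to $\langle w^2\rangle$.

## III. The rough phase

In this section $c$ and $C$ are positive constants depending only on $r$. We may assume $j,\varepsilon\le1$. Distances and connectedness refer to nearest neighbor paths, and $\rho=4r$ bounds the distance between interacting sites.

### A. Two surfaces and their reflections

Add to $H$ the term $mQ$, where $Q=\sum_x(h_x-a)^2$, $0<m\le1$ and $0\le a\le1$. Global shifts are now summed over. By Eq. (2) and the FKG inequality [16], increasing functions of $h$ are positively correlated.

Let $h'$ be an independent surface with $a$ replaced by $a+1$, and put
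$$s=\tfrac12(h'+h),\qquad d=\tfrac12(h'-h).$$
Both fields are integer. Across each lattice edge exactly one of them changes, by $\pm1$. The confining terms add up to $m$ times
$$Q+Q'=2\sum_x\left(s_x-a-\tfrac12\right)^2+2\sum_x\left(d_x-\tfrac12\right)^2. \tag{6}$$
We call $a+\frac12$ the center of $s$, and $\frac12$ the center of $d$.

Since $d$ increases with $-h$ and $h'$, it also has positive correlations. Its law is invariant under even translations, and under rotations and reflections about any site. For a unit vector $e$, the map $(h_x,h'_x)\to(h'_{x+e}-1,h_{x+e}+1)$ preserves the weights, so
$$(d_x)\ \text{and}\ (1-d_{x+e})\ \text{have the same law}. \tag{7}$$

Let $f$ be one of $s,d$, and let $n$ be an integer. Fix the other field and $|f-n|$. What remains free is one sign of $f-n$ for each connected component of $\{f\ne n\}$, and every choice of signs is allowed.

These signs form an attractive Ising system. Indeed, $h$ and $h'$ are each monotone in the signs, site by site, so each local term of $H(h)+H(h')$ obeys Eq. (2) as a function of them. Reversing all signs sends $(h,h')$ to $(h'-2n,h+2n)$ if $f=d$, and to $(2n-h',2n-h)$ if $f=s$. Each term is therefore even. Finally, Eq. (6) supplies a magnetic field that points toward the center of $f$.

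Each sign thus points toward the center with probability at least $\frac12$. (If $n$ equals the center, choose either direction.) We call it a *fold* when one component is turned toward the center. If an event $\mathcal E$ is preserved by folds at level $n$, the FKG inequality gives, for any set of sites $S$,
$$P(\mathcal E,\ \text{all signs on }S\text{ point toward the center})\ge2^{-|S|}P(\mathcal E). \tag{8}$$

As a first consequence, $d$ can be changed locally at bounded cost. Call an integer field *admissible* if neighbors differ by at most one. Suppose that $d$ and $\tilde d$ are admissible, agree outside a square of bounded size, and are bounded inside it. Then
$$P(\tilde d)\ge cP(d). \tag{9}$$

To see this, suppose first that they differ only at $y$, by one unit. Apply Eq. (8) to $s$, with $d$ and $s_y=n$ given. With probability at least $2^{-4}$, all neighbors with $s\ne n$ have $s=n+\eta$, where $\eta=\pm1$ points toward the center. Replace $(s_y,d_y)$ by $(n+\eta,\tilde d_y)$. On each of the four edges at $y$, the field that changed is now constant and the other changes by one, so the configuration is allowed. The energy rises by at most $C$, and the map is at most two to one.

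The general case is a bounded sequence of such moves. One lowers a highest site of $\{d>\tilde d\}$, or raises a lowest site of $\{d<\tilde d\}$, which keeps the field admissible.

### B. The percolation problem

Call a site *occupied* if $d\ge1$. Independently of the heights and of each other, open every plaquette with probability $1-e^{-u}$. Likewise, open a *long bond* between every two sites at distance at most $\rho$ with probability $1-e^{-v}$. Two occupied sites are joined if they are neighbors, share an open plaquette, or share an open long bond.

Let $B\subset B'\subset B''$ be concentric squares of sides $2R$, $6R$ and $8R$, with $R\geq C$ and $L\ge100R$. The square $B$ and the exterior of $B'$ are the two *terminals*. A *crossing* is a chain of joined occupied sites from one terminal to the other. We shall show that, under the condition in Eq. (4),
$$P(\text{no crossing})\ge c_1\quad\text{at}\quad u_0=\max(2j,\tfrac12),\quad v_0=2(2r+1)^2\varepsilon. \tag{10}$$
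The constant $c_1>0$ does not depend on $R$, $L$, $m$ or $a$.

We use the following result of Ref. [15]. Consider a planar percolation process with positive correlations and the symmetries of a square lattice. The probability of traversing a rectangle in the long direction is at least $\psi(p)$, where $p$ is the probability for the short direction. The function $\psi$ is an increasing homeomorphism of $[0,1]$ that depends only on the aspect ratio. This is Theorem 1 there, with Comment 1 for site percolation and other lattices. We apply it to the periodic extension of our fields, using the translations $2\mathbb Z^2$. By the FKG inequality, four long paths can be combined into a circuit around $B$ inside $B'$.

Consider first $u=\ln2$ and $v=0$. Put an extra site in each plaquette, occupied if the plaquette is open. The resulting lattice is a triangulation, so a square is traversed either horizontally by occupied sites or vertically by vacant ones. By Eq. (7), exchanging occupied and vacant amounts to a unit translation. The square or its translate is therefore traversed by vacant sites with probability at least $\frac12$. A vacant circuit then has probability at least some $c_0>0$, and
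$$P(\text{no crossing})\ge c_0\quad\text{at}\quad u=\ln2,\ v=0. \tag{11}$$

Next, call a site *extreme* if $d>\rho$ or $d\le-\rho$. Let $\Gamma$ be the event that every connected set of extreme sites meeting $B''$ has diameter less than $R$.

Suppose that $\Gamma$ fails with probability more than $c_0/2$. When it fails, extreme sites of one sign traverse, in the short direction, one of a bounded number of rectangles of fixed shape and size proportional to $R$. By Eq. (7) we may take them to be sites with $d\le-\rho$. The crossing theorem then gives a circuit of such sites around $B$ with probability at least $c$. No bond can pass over this circuit, since $d\ge1-\rho/2$ on a shortest path between two joined sites. Equation (10) holds in this case.

It remains to treat the case $P(\Gamma)\ge1-c_0/2$.

### C. Removing the long bonds

Put $\Theta(u,v)=P(\Gamma,\text{ no crossing})$. By Eq. (11), $\Theta(\ln2,0)\ge c_0/2$.

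Call a closed plaquette or long bond *pivotal* if there is no crossing, but opening it creates one. Differentiating the product measure gives
$$-\partial_u\Theta=\sum_{\text{plaquettes}}P(\Gamma,\text{ pivotal}),\qquad-\partial_v\Theta=\sum_{\text{long bonds}}P(\Gamma,\text{ pivotal}).$$
We claim that
$$-\partial_v\Theta\le C\,(-\partial_u\Theta)\qquad\text{for }\tfrac12\le u\le\ln2,\quad 0\le v\le\ln2. \tag{12}$$

Fix a long bond, and let $\mathcal E$ be the event that $\Gamma$ holds and this bond is pivotal. Let $S'$ be the square of half-side $3\rho+6$ around one of its ends. We cannot yet modify $d$ at will in $S'$, because a steep field may admit no local change at all. We first flatten it by folds.

Folds of $d$ at levels $n$ and $1-n$, with $n\ge n_0=\rho+2$, never increase $|d-\frac12|$, so they preserve $\Gamma$. Appendix 1 shows that on $\Gamma$ they neither create nor destroy a crossing, whichever bonds are open. They therefore preserve $\mathcal E$.

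On $\mathcal E$ the square $S'$ contains both occupied and vacant sites, so $|d|\le C$ there. If $-n\le d\le n+1$ on $S'$, applying Eq. (8) at levels $n$ and $1-n$ reduces the range to $1-n\le d\le n$. After a bounded number of steps,
$$P(\mathcal E,\ 1-n_0\le d\le n_0\text{ on }S')\ge cP(\mathcal E). \tag{13}$$

Appendix 2 turns each configuration counted on the left into one with a pivotal plaquette in $S'$. It changes $d$ only in $S'$, without increasing $|d-\frac12|$. It also resets plaquettes in $S'$ and closes long bonds with an end in $S'$.

This map preserves $\Gamma$ and has bounded multiplicity. It lowers probabilities by at most a constant factor, by Eq. (9) and the ranges of $u$ and $v$. Summing over the long bonds proves Eq. (12).

By Eq. (12), $\Theta$ does not increase along the line from $(u_0,v_0)$ to $(u_0+Cv_0,0)$. For $C_r$ large enough, the condition in Eq. (4) ensures $u_0+Cv_0\le\ln2$. Hence $\Theta(u_0,v_0)\ge\Theta(\ln2,0)\ge c_0/2$, which completes the proof of Eq. (10).

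### D. Fluctuations in a block

Fix $s$ and $|d|$. Let $\nu$ be the resulting law of the signs of $d$, together with the independent bonds. By Eq. (6) the magnetic field contributes the weight $\exp(2m\sum_xd_x)$. Define
$$D=\sum_Bd_x,\quad D'=\sum_{B'}d_x,\quad M=\nu(D),\quad M'=\nu(D'),\quad b=\nu(\text{no crossing}),$$
with the bonds taken at $(u_0,v_0)$. We show that
$$\nu(D\le0)\ge\tfrac14b^2e^{-4mM'}. \tag{14}$$

Let $\nu_0\propto e^{-2mD'}\nu$ be the law with the field switched off in $B'$. By the FKG inequality, $\nu_0(\text{no crossing})\ge b$.

Reveal the signs of all components of $\{d\ne0\}$ that meet the exterior of $B'$. Reveal also all positive components joined by a chain to an occupied exterior site. Denote the revealed signs by $\tau$ and the others by $\sigma$. Under $\nu_0$ the conditional energy of $\sigma$ is
$$E(\sigma)=\mathcal H(\sigma,\tau)+\sum_zg_z\mathbf 1[\sigma_z=+].$$
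Here $\mathcal H=H(h)+H(h')$, and $g_z$ is the sum of the rates $u_0,v_0$ of the bonds from $z$ to revealed positive sites. These bonds must be closed if $z$ is positive. No plaquette is counted twice, because one that meets two components has just two nonzero corners.

Since $\mathcal H$ is even,
$$E(\sigma)-E(-\sigma)=\mathcal H(\sigma,\tau)-\mathcal H(\sigma,-\tau)+\sum_zg_z\sigma_z. \tag{15}$$
This expression increases with $\sigma$. To check it, turn one component from $-$ to $+$ and consider the terms that involve it.

(i) A term containing no revealed positive site gives a nonnegative increment, by attractiveness.

(ii) A diagonal pair with a revealed positive end has $d=0$ at the other two corners of its plaquette. Its energy is $2j$ for unequal signs and zero otherwise. The increment $-4j$ is compensated by $2u_0$ from the plaquette.

(iii) A term $U_x(h)+U_x(h')$ containing a revealed positive site gives at least $-4\varepsilon$. Assign it to a long bond in its square from that site to the component. Each long bond receives at most $(2r+1)^2$ terms, and these are compensated by $2v_0$.

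By the FKG inequality, the conditional law of $\sigma$ thus lies stochastically below its mirror image. The unrevealed part of $D$ is then nonpositive with probability at least $\frac12$. If there is no crossing, the revealed part is nonpositive as well. Hence $\nu_0(D\le0)\ge b/2$.

To restore the field we use the Schwarz inequality,
$$\nu_0(D\le0)^2\le\nu(D\le0)\,\frac{\nu(e^{-4mD'})}{\nu(e^{-2mD'})^2}.$$
The denominator is at least $e^{-4mM'}$, by Jensen's inequality. The numerator equals $Z(-2m,2m)/Z(2m,2m)$, where $Z$ is the partition function of the signs with given fields inside and outside $B'$. The mixed derivative of $\ln Z$ is a nonnegative covariance, so
$$Z(t,t)Z(-t,-t)\ge Z(-t,t)Z(t,-t).$$
As $Z$ is even, the numerator is at most one. This proves Eq. (14).

### E. Summing over the scales

Let $\chi(a)=N^{-1}\mathrm{Var}\sum_xh_x$. We have $\partial_a\langle\bar h\rangle=2m\chi$, and $\langle\bar h\rangle$ rises by exactly one when $a$ does. Thus
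$$\int_0^1\chi\,da=\frac1{2m},$$
and $\chi\le1/m$ on a set of $a$ of measure at least $\frac12$. Take such an $a$.

All height covariances are nonnegative, and $B$ contains equally many even and odd sites. Therefore $\mathrm{Var}\sum_Bh_x\le|B|\chi$, and likewise for $h'$. With Eq. (7) we obtain
$$\langle M\rangle=\tfrac12|B|,\qquad\mathrm{Var}\,M\le\mathrm{Var}\,D\le\frac{|B|}{2m},$$
and the same relations for $M'$ and $B'$. By Chebyshev's inequality, $M\ge|B|/4$ and $M'\le|B'|$ except with probability $10/(m|B|)$. By Eq. (10), $b\ge c_1/2$ with probability at least $c_1/2$.

Choose $R=\lceil R_0/\sqrt m\,\rceil$, with the constant $R_0$ so large that $10/(m|B|)\le c_1/4$. The requirement $L\ge100R$ holds for $m\ge m_0=(200R_0/L)^2$. The three bounds on $M$, $M'$ and $b$ then hold together with probability at least $c_1/4$, and they imply $mM'\le C$. Equation (14) gives
$$\langle\mathrm{Var}_\nu D\rangle\ge\langle M^2\,\nu(D\le0)\rangle\ge c|B|^2.$$

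The torus contains at least $N/(4|B|)$ disjoint even translates of $B$, and covariances under $\nu$ are nonnegative. With Eq. (6) it follows that
$$2\,\mathrm{Var}\,Q=\mathrm{Var}(Q+Q')\ge4\Big\langle\mathrm{Var}_\nu\sum_xd_x\Big\rangle\ge cN|B|\ge\frac{cN}m.$$
Since $\partial_m\langle Q\rangle=-\mathrm{Var}\,Q$, integration over $a$ and over $m_0\le m\le1$ yields
$$\int_0^1N^{-1}\langle Q\rangle_{m_0,a}\,da\ge c\ln\frac1{m_0}. \tag{16}$$

Finally we remove the confinement. Write $Q/N=w^2+(\bar h-a)^2$, and note that $m_0N$ is a constant. The sum of $\exp[-m_0N(\bar h-a)^2]$ over global shifts lies between two positive constants, and the corresponding average of $(\bar h-a)^2$ is bounded. In terms of unconfined averages, therefore,
$$N^{-1}\langle Q\rangle_{m_0,a}\le C+C\,\frac{\langle w^2e^{-m_0Nw^2}\rangle}{\langle e^{-m_0Nw^2}\rangle}\le C+C\langle w^2\rangle.$$
Together with Eq. (16) this proves Eq. (4).

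## IV. The flat phase

For the model of Ref. [2] we use a Peierls argument. Draw a diagonal of a plaquette whenever the heights on its other diagonal differ. A connected set $\gamma$ of drawn lines is a *contour*, and all its sites have the same height. Its energy $E(\gamma)$ is $F_1$ per straight piece, $F_c$ per corner and $F_4$ per crossing.

A contour can be traversed in one tour that turns at every crossing. To find the tour, split each crossing into two corners, and switch the splitting wherever two different loops touch.

At a newly visited site, the three ways to continue have total weight $e^{-F_1}+2e^{-F_c}$. At a second visit the continuation is forced, and costs the remaining factor $e^{F_c-F_4}$. The sum of $e^{-E(\gamma)}$ over contours with $n$ sites through a given site is therefore at most $C\lambda^n$.

If $\gamma$ bounds a region modulo 2, reflect the heights in that region about the height of $\gamma$. This erases $\gamma$, leaves all other energies unchanged, and is injective. Thus $P(\gamma)\le e^{-E(\gamma)}$.

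If $\gamma$ does not bound, there is a second such contour at the same height, because all contours of one height together form a boundary. Two disjoint nonbounding cycles on the torus bound together, so both can be erased. Summing over the second gives $P(\gamma)\le CL^2e^{-E(\gamma)}$. Contours with $L/2$ or more sites thus occur with probability at most $CL^4\lambda^{L/2}$. Their contribution is negligible, as $w^2\le L^2$.

In their absence, $|h_x-h_y|\ge2t$ requires a contour at the middle height that surrounds $x$ or $y$ at distance at least $t$. This has probability at most $C\sum_{n\ge t}n^2\lambda^n$. Hence $\langle(h_x-h_y)^2\rangle$ is bounded uniformly in $x$, $y$ and $L$, and so is $\langle w^2\rangle$.

For Argon at 50 K, Eq. (5) gives $\lambda=0.94$. The lattice model is thus provably flat at that temperature.

## V. The roughening temperature of Argon

The constant $C_r$ is far too large to locate the transition. For that purpose we use a perturbation calculation, which relies on the Bethe Ansatz and on Kosterlitz-Thouless theory. It is not a proof, and Secs. III and IV do not depend on it.

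Let $W=e^{-j}$ and $K=e^{-k}$ be the weights of broken second and third neighbor bonds. Then $F_1=j+2k$, $F_c=j+k$ and $F_4=2j$. In the rough phase a small slope $\alpha$ along a lattice axis raises the free energy per site $f$ by $\frac12\kappa\alpha^2$. At $k=0$ one has [4]
$$\kappa_0=\tfrac12(\pi-\mu),\qquad e^j=2\cos(\mu/2).$$

The derivative $\partial_kf$ at $k=0$ is the density of broken third neighbor bonds. Such a bond is broken when two successive arrows in a row or column are parallel. It therefore suffices to know the nearest neighbor correlation in the XXZ chain
$$\sum_i\left(-\sigma^x_i\sigma^x_{i+1}-\sigma^y_i\sigma^y_{i+1}+\cos\mu\;\sigma^z_i\sigma^z_{i+1}\right),$$
which commutes with the transfer matrix [17].

A slope along the chain is a magnetization $\alpha$. A slope across it is produced by a field $\phi=\kappa_0\alpha$ on the other arrows, which enters the chain as a twist $2i\phi$ per bond. To second order, the ground state energy per site is [18]
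$$e=e_0+\omega\left(\kappa_0\alpha^2-\frac{\phi^2}{\kappa_0}\right),\qquad\omega=\frac{\pi\sin\mu}\mu.$$

The probability of parallel arrows is $\frac12(1+e')$, where the prime denotes $\partial/\partial\cos\mu$ at fixed $\alpha$ and $\phi$. Adding the bonds along and across the slope, we find
$$\partial_kf=\text{const}+\tfrac12\left[(\omega\kappa_0)'-\kappa_0^2(\omega/\kappa_0)'\right]\alpha^2=\text{const}+\omega\kappa_0'\,\alpha^2.$$
Since $\kappa_0'=1/(2\sin\mu)$, the stiffness is
$$\kappa=\frac{\pi-\mu}2+\frac{\pi k}\mu+O(k^2). \tag{17}$$

Near a Kosterlitz-Thouless line, $(\pi/2-\kappa)^2$ is regular in the couplings and vanishes linearly [3,19]. By Eq. (17) it equals $\mu^2/4-\pi k+O(k^2)$, while $j=\ln2-\mu^2/8+O(\mu^4)$. The roughening line is therefore
$$j+\frac\pi2k=\ln2+O(k^2), \tag{18}$$
or $WK^{\pi/2}=\frac12$. Reference [3] estimated the exponent as $3/2$ by averaging the weights of straight pieces and corners. Equation (18) gives its exact value at $K=1$.

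A least squares fit of $j$ and $k$ to the four tabulated energies gives $(0.793,0.296)$ at 50 K and $(0.387,0.202)$ at 70 K. The quantity $T(j+\pi k/2)$ is then 62.92 K and 49.35 K, respectively. Interpolating linearly and equating to $T\ln2$, we obtain
$$T_R\approx70.6\ \text{K},$$
in agreement with the finite size value of Ref. [2]. Fitting only two of $F_1$, $F_c$, $F_4$ gives values between 68.7 and 71.5 K. We have not estimated the $O(k^2)$ term.

## VI. Conclusions

The BCSOS model proposed for the Lennard-Jones (001) face has a roughening transition for all positive attractive couplings. Its rough phase survives any sufficiently weak attractive, symmetric interaction of finite range. It is therefore not a product of the particular truncation of the couplings, nor of the narrow strips on which it was observed.

The proof has limits. It establishes roughness only for couplings much weaker than those of Argon below its triple point, so the value of $T_R$ rests on Sec. V. It does not establish the Kosterlitz-Thouless character of the transition, or exclude further phases between the two proven regions. Like Ref. [2], it treats inside and outside corners alike. This symmetry enters Sec. III only through Eq. (9), so another proof of that inequality would extend the rough phase to $F_2\ne F_3$.

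## Appendix

### 1. Folds preserve crossings

Assume $\Gamma$, let $n\ge\rho+2$, and fix the open bonds. All values of $d$ below are those before the fold.

A fold at level $1-n$ only adds occupied sites, and these have $d\le1-2n$. They are more than $\rho$ away from the old occupied sites, so a new crossing would consist of them alone. Filling in shortest paths would give a connected set from $B$ to the exterior of $B'$ with $d\le1-2n+\rho\le-\rho$. This contradicts $\Gamma$.

A fold at level $n$ only removes occupied sites, and these have $d\ge2n$. We show that a crossing can avoid all such sites. Stop it at its first exit from $B'$, and draw each of its bonds as a shortest lattice path. If one end of a bond has $d>\rho$, this path is occupied and replaces the bond. Along the remaining bonds $d\le2\rho$.

Consider a cluster of $\{d\ge2n\}$, with diagonal contacts allowed, that meets the crossing. It is surrounded by a nearest neighbor circuit of sites touching it, on which $d$ is $2n-2$ or $2n-1$. By $\Gamma$, the cluster and circuit have diameter less than $R$. The circuit stays occupied after the fold. The remaining bonds cannot pass over it, since $2n-2>2\rho$.

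Replace the crossing, between its first and last visits to the circuit, by an arc of the circuit. If the crossing starts or ends inside, the terminal concerned meets the circuit, being connected and of diameter at least $R$. We then start or end on the circuit. Repeating this for each cluster gives the required crossing.

### 2. Constructing a pivotal plaquette

Start from a configuration counted in Eq. (13). Let $S$ be the square of half-side $\rho$ concentric with $S'$. If it meets a terminal, enlarge the half-side to $\rho+2$. Its interior then contains terminal sites of both parities.

On $S'$, truncate $d_x$ to the interval $[-t_x,1+t_x]$, where $t_x=\max(\mathrm{dist}(x,S)-1,0)$. The result is admissible, is unchanged near the edge of $S'$, and has the same occupied sites. It takes only the values 0 and 1 on $S$ and its neighbors. We may now prescribe the occupation of $S$ freely.

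Choose a self-avoiding crossing with the pivotal bond opened. Suppose first that $S$ meets no terminal, and let $p$ and $q$ be the first and last sites of the crossing in $S$. With the bond closed they are attached to different terminals, so they are distinct and not neighbors. If just one of them is a corner of $S$, name that one $q$.

Let $Y$ be the set of interior sites of $S$ with the parity of $q$. Within $S$, occupy exactly $Y\cup\{p,q\}$. Close all long bonds with an end in $S$, except those by which the chosen crossing first enters and last leaves $S$.

With all plaquettes inside $S$ closed there is no crossing. The only new connections are dead ends attached to $p$.

With all these plaquettes open there is a crossing. The set $Y\cup\{q\}$ is connected through diagonals. If $p$ is not a corner, it equals or touches interior sites of both parities, and hence a site of $Y$. If $p$ is a corner, so is $q$; they then have the same parity, and $p$ touches $Y$ diagonally.

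Suppose next that $S$ meets a terminal. Let $q$ be the site of the crossing in $S$ that is nearest, along the crossing, to the other terminal. Occupy $Y\cup\{q\}$, and close all long bonds with an end in $S$ except the one, if any, that leads on from $q$. With the plaquettes closed, the added sites are isolated and there is no crossing. With the plaquettes open, $Y$ joins $q$ to the nearby terminal.

In both cases, opening the plaquettes inside $S$ one at a time leads through a configuration with a pivotal plaquette.
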